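# Bubbles That Burst Out of Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Abreu–Brunnermeier model of bubbles and crashes, in which arbitrageurs learn of a mispricing one after another. The model is known to have a unique equilibrium among those in which earlier-aware arbitrageurs leave the market first. Whether equilibrium implies this restriction has been an open question. I show that it does not. For an open set of parameters and every small transaction cost, there is an equilibrium in which late arbitrageurs sell while earlier ones stay invested. Arbitrageurs then burst the bubble with a probability that can be arbitrarily close to one, although they never burst it in the known equilibrium. The restriction does hold in every equilibrium in which no one re-enters the market and the crash date has no mass points.

## 1. Introduction

Consider a fund manager who has concluded that technology stocks are overpriced. She cannot correct the price alone, and she does not know how many other managers share her view. If she sells now, she gives up the rest of the run-up. If she waits too long, she is caught in the crash. Now suppose that a rival who reached the same conclusion a month after her has already sold. It seems obvious that she should be out of the market too, since she has more reason to think that the bubble is old.

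This presumption is part of the solution concept of Abreu and Brunnermeier (2003), henceforth AB. They study *trading equilibria*, in which an arbitrageur is out of the market only if everyone who became aware before her is also out. They prove that exactly one trading equilibrium exists. When the price grows quickly, it makes a stark prediction: arbitrageurs never burst the bubble, which survives until it collapses for exogenous reasons. The ordering of sellers is assumed, however. To my knowledge, the question of whether it follows from equilibrium has remained open.

In this paper I answer the question in the negative. I keep AB's model, including its positive transaction cost, and construct a pure-strategy equilibrium that violates the ordering. Over an interval of starting dates, bubbles that start later burst earlier, and selling pressure bursts them. The interval does not shrink with the transaction cost, and it can carry almost all of the prior probability.

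Two groups of arbitrageurs can be especially worried about the same starting date. Those who became aware early have few alternatives left, because the absence of a crash has eliminated the others. Those who became aware late can rule out the alternatives that are most probable under the prior. Both groups may therefore sell while the group between them holds.

The difficulty is to bring such a wave of selling to an end. Its last participants are exposed to it only briefly, so they will not pay a transaction cost to avoid it. Without them, the wave unravels. The equilibrium therefore has several phases, each of which supplies the risk that justifies the last sales of the phase before.

I also show that the ordering follows from equilibrium when no one buys back and the crash date has no mass points. Re-entry is thus essential to the construction.

**Related Literature.** The closest paper is AB. Sequential awareness also appears in Abreu and Brunnermeier (2002), Brunnermeier and Morgan (2010), Doblas-Madrid (2012), and He and Manela (2016), who study equilibria in which earlier types move first. Similar restrictions have been removed from other models. Goldstein and Pauzner (2005) exclude non-threshold equilibria in their model of bank runs, and Monteiro and Tourky (2026) exclude nonlinear equilibria in the one-period Kyle model. Here the restriction cannot be removed.

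The construction sets crash rates that hold a marginal arbitrageur at indifference, as in AB's sell-out condition. Boleslavsky (2023) calibrates an arrival rate in this way in a stopping game, and bounds a survival probability by a Grönwall-type inequality. A bound of that kind is used in Proposition 2. Lemma 1 adapts the link between fixed switching costs and two-sided reflection (Burdzy, Kang, and Ramanan, 2009; Ghomrasni and Łochowski, 2013).

## 2. Model

The discounted price of an asset is $P(t)=e^{\gamma t}$, where $\gamma>0$ is its growth rate net of interest. A bubble starts at an unobserved date $\theta$, the *state*, which is exponentially distributed with rate $\lambda$. If the bubble bursts at $t$, the price loses the fraction $\beta(t-\theta)$ and then grows at the interest rate. The function $\beta:[0,\bar\tau]\to[0,\bar\beta]$ is strictly increasing and continuously differentiable.

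A unit mass of risk-neutral arbitrageurs becomes aware of the bubble at dates spread uniformly over $[\theta,\theta+\eta]$. An arbitrageur's *type* $y$ is her awareness date. She knows that $\theta\in I_y\equiv[y-\eta,y]$, and she observes nothing further until the crash.

Let $\sigma(t,y)=1$ if type $y$ is *out* of the market at $t$, and $\sigma(t,y)=0$ if she is *in*. Unaware arbitrageurs are in. A *plan* $\sigma(\cdot,y)$ is right-continuous, with finitely many switches. Each trade has discounted cost $c>0$, and every position is eventually liquidated. A plan therefore costs $c$, plus $2c$ for each buy-back before the crash. Partial positions add nothing: a fractional plan earns the average gross payoff of the plans $\mathbf 1\{\sigma>u\}$, $u\in(0,1)$, and trades at least as often as each of them.

The bubble bursts when a mass $\kappa\in(0,1)$ of arbitrageurs is out, or exogenously at age $\bar\tau>\kappa\eta$. With $K\equiv\kappa\eta$, the crash date is

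$$T(\theta)=\min\big\{\theta+\bar\tau,\ \inf\{t:S(t,\theta)\ge K\}\big\},\qquad S(t,\theta)\equiv\int_\theta^{\theta+\eta}\sigma(t,y)\,dy. \tag{1}$$

A measurable profile is an *equilibrium* if every type's plan is optimal given $T$. Individual trades are unobserved, so such a profile extends to a perfect Bayesian equilibrium. It is a *trading equilibrium* if, in every state and at every date before the crash, the arbitrageurs who are out became aware before those who are in.

**Benchmark.** AB (Propositions 2 and 3) show that if $\lambda\beta(K)/\gamma<1-e^{-\lambda K}$, then the trading equilibrium is unique. If also $\lambda\bar\beta/\gamma\le1-e^{-\lambda K}$, then it has $T(\theta)=\theta+\bar\tau$ in every state.

The construction uses two assumptions:

$$\text{A1: }\ \lambda\eta\min\{\kappa,1-\kappa\}\ge3\ \text{ and }\ \bar\tau\ge2\eta,\qquad\quad \text{A2: }\ e^{-\lambda K}\le\frac{\lambda\bar\beta}{\gamma}<1-e^{-\lambda K}.$$

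A1 says that awareness spreads slowly and that the bubble can outlast its spread. Under A2, arbitrageurs never burst the bubble in the trading equilibrium. From now on, time is measured in units for which $\lambda=1$.

## 3. Equilibrium Analysis

### 3.1. Preliminaries

**Payoffs.** Let $\mu(d\theta)=e^{-\theta}d\theta$, and let $M_y(t)=\mu\{\theta\in I_y:T(\theta)>t\}$ be type $y$'s surviving mass of states. In the construction, the states that crash at $t$ lie on one or two moving *fronts*. The *intensity* of a front $\theta(t)$ is

$$F(t)=\beta(t-\theta(t))\,e^{-\theta(t)}\,|\theta'(t)|/\gamma.$$

Type $y$'s *net risk* $\rho_y(t)$ is the total intensity of the fronts in $I_y$, minus $M_y(t)$. Let $\varepsilon$ be the cost attached to a buy-back. Up to a positive factor, the gain from a plan over never selling is

$$\int\sigma\rho_y\,dP-\varepsilon\sum_{\text{buy-back dates }t}M_y(t). \tag{2}$$

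Postponing a buy-back saves its cost if the crash intervenes. It is therefore useful to define $\hat\rho_y$ by $\hat\rho_y\,dP=\rho_y\,dP-\varepsilon\,dM_y$. This replaces each intensity $F$ with $\hat F=F\cdot(1+\varepsilon/(\beta P))$.

**Best responses.** Fix a type and drop the subscript. Divide the dates until $M$ vanishes into alternating *calm* intervals, where $\rho\le0$, and *risky* intervals, where $\rho\ge0$. The first is calm and the last is risky. The *weight* of an interval $[s,s')$ is $\int_s^{s'}|\rho|\,dP$.

A risky interval is *heavy* if its weight is at least $\varepsilon M(s')$, and *light* otherwise. For a calm interval, let

$$\Gamma(t)=\int_t^{s'}|\rho|\,dP-\varepsilon M(t).$$

It is *heavy* if $\Gamma(s)=\max\Gamma\ge0$, and *light* if $\Gamma<0$ throughout. The first interval counts as heavy.

**Lemma 1** (Best Responses). *Suppose that every interval is heavy or light and that no two light intervals are adjacent. Then it is optimal to be out exactly on the heavy risky intervals and the light calm intervals. The conclusion survives two amendments:*

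*(a) a heavy risky interval may be prolonged by a stretch on which $\hat\rho\ge0$, provided a heavy calm interval follows;*

*(b) a calm interval on which $M$ is constant may count as heavy if it follows a light risky interval of smaller weight.*

Because $d\Gamma=\hat\rho\,dP$, two tests classify a calm interval.

- **(C1)** It is heavy if $\hat\rho\le0$ on an initial segment of weight at least $\varepsilon M(s)$.
- **(C2)** If $\hat\rho$ changes sign at most once, from negative to positive, and is not otherwise positive, then $\Gamma$ is maximized at an endpoint. The same is true if $\hat\rho\ge0$ throughout. The interval is then heavy if its weight is at least $\varepsilon M(s)$, and light otherwise.

### 3.2. Equilibrium With Re-entry

**Proposition 1** (Selling Out of Order). *Assume* A1 *and* A2. *There are an interval of states $J$ and a number $\bar c>0$ such that, for every $c\in(0,\bar c)$, an equilibrium exists with the following properties.*

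*(i) It is not a trading equilibrium. In every state in $J$, for a period whose length does not vanish with $c$, a mass $1-\kappa$ of arbitrageurs is in while a positive mass of later types is out.*

*(ii) The crash date has no mass points. On $J$ it is strictly decreasing, and $T(\theta)<\theta+\bar\tau$.*

*For suitable parameters satisfying* A1 *and* A2, *the prior probability of $J$ is arbitrarily close to one.*

For example, take AB's specification $\beta(s)=1-e^{-\gamma s}$ with $\gamma=2$, $\eta=6$, $\kappa=1/2$, and $\bar\tau=12$. The proof then gives an interval $J$ with probability close to $1/5$.

To see why the ordering can fail, move the origin of time forward by a small $\Theta>0$, and suppose that the states in $[-\Theta,0]$ have been eliminated. Type $y$'s surviving mass is then

$$p(y)\equiv\mu[(y-\eta)^+,y].$$

This function rises until $y=\eta$ and falls afterwards. A front at a state $R>0$ is therefore most alarming to the two ends of the range $[R,R+\eta]$. If those types sell, pressure can reach $K$ in state $R$ while it stays below $K$ on both sides.

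The equilibrium has five phases, built on constants $0<A<R<B<K$. The table lists the types above the lowest surviving state who are out. Its cutoffs are defined in the Appendix and satisfy $w_i-m_i=\eta-K$.

| Phase | Dates | Fronts | Types who are out |
|---|---|---|---|
| 0 | $[t_-,t_0)$ | $\varphi$ rises from $-\Theta$ to $0$ | $(\varphi,\varphi+K]$ |
| 1 | $[t_0,t_1)$ | $b$ rises from $R$ to about $B$ | $(\min\{b,y_1\},m_1]\cup[w_1,b+\eta]$ |
| 2 | $[t_1,t_2)$ | $\varphi$ and $b$ rise slightly | $(\varphi,y_0]\cup[R,R+\ell(t)]\cup(y_1,m_2]\cup[w(t),\min\{b+\eta,n\}]$ |
| 3 | $[t_2,t_3)$ | $a$ falls from $R$ to about $A$ | $[a,m_3(t))\cup[w_3(t),a+\eta)$ |
| 4 | $t\ge t_3$ | $\varphi=t-\bar\tau$, exogenous | a subset of $(\varphi,\varphi+K]$ |

The last sellers of phase 0, near $K$, remain at risk in phase 1. Those of phase 1, near $b+\eta$, remain at risk in phase 2. The short phase 2 shifts new selling to the types at $R+\ell(t)$ and $w(t)$, who remain at risk in phase 3. Finally, the last sellers of phase 3 face the exogenous crash. Each of these sales is therefore worth its cost.

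### 3.3. Equilibrium Without Re-entry

The next result requires neither A1 nor A2. It applies whether buy-backs are prohibited or merely unused.

**Proposition 2** (Selling in Order). *An equilibrium in which no type buys back and the crash date has no mass points is a trading equilibrium.*

The reason is that a state which crashes out of turn leaves lower states surviving. Types who consider only those states must all sell before the last of them crashes. If earlier sellers cannot return, these additional sales bring the crash forward, a contradiction.

## 4. Conclusion

Uniqueness in the Abreu–Brunnermeier model depends on the assumed order of selling. So does the prediction that arbitrageurs never burst a rapidly growing bubble. The order can be derived when sales are final and the crash date is atomless, but small transaction costs do not enforce it.

The construction ends with exogenous crashes, and so it uses the upper bound in A2. It leaves open whether non-trading equilibria exist when that bound fails or when $\lambda\eta$ is small.

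## References

Abreu, D., and M. K. Brunnermeier (2002). Synchronization risk and delayed arbitrage. *Journal of Financial Economics* 66, 341–360.

Abreu, D., and M. K. Brunnermeier (2003). Bubbles and crashes. *Econometrica* 71, 173–204.

Boleslavsky, R. (2023). Waiting for fake news. arXiv preprint.

Brunnermeier, M. K., and J. Morgan (2010). Clock games: Theory and experiments. *Games and Economic Behavior* 68, 532–550.

Burdzy, K., W. Kang, and K. Ramanan (2009). The Skorokhod problem in a time-dependent interval. *Stochastic Processes and their Applications* 119, 428–452.

Doblas-Madrid, A. (2012). A robust model of bubbles with multidimensional uncertainty. *Econometrica* 80, 1845–1893.

Ghomrasni, R., and R. Łochowski (2013). The play operator, the truncated variation and the generalisation of the Jordan decomposition. arXiv:1311.6405.

Goldstein, I., and A. Pauzner (2005). Demand-deposit contracts and the probability of bank runs. *Journal of Finance* 60, 1293–1327.

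He, Z., and A. Manela (2016). Information acquisition in rumor-based bank runs. *Journal of Finance* 71, 1113–1158.

Monteiro, P., and R. Tourky (2026). The one-period Kyle model has one equilibrium. arXiv:2607.23585.

## 5. Appendix

### 5.1. Proof of Lemma 1

Let $\sigma$ be the proposed plan. It suffices to find an absolutely continuous function $Z$, with $0\le Z\le\varepsilon M$, such that:

- $Z=0$ initially and at each sale, and $Z=\varepsilon M$ at each buy-back;
- $dZ\le\rho\,dP$ when $\sigma=1$, and $dZ\ge\rho\,dP$ when $\sigma=0$.

Indeed, the payoff (2) of any plan $\tilde\sigma$ is then at most

$$\int\tilde\sigma\,(\rho\,dP-dZ)\le\int\sigma\,(\rho\,dP-dZ),$$

and the right side is the payoff of $\sigma$.

Set $Z=0$ on the first interval. On each later interval $[s,s')$, define $Z$ as follows.

- *Light risky.* $Z(t)$ is the weight of $[s,t)$.
- *Light calm.* $Z(t)$ is the weight of $[t,s')$.
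- *Heavy risky.* $Z(t)$ is a constant fraction of the weight of $[s,t)$. Choose the fraction so that $Z(s')$ is the weight of the next interval if that interval is light, and $\varepsilon M(s')$ otherwise.
- *Heavy calm.* $Z(t)=\big(Z(s)-\int_s^t|\rho|\,dP\big)^+$.

The bound $Z\le\varepsilon M$ holds on risky intervals because $M$ is nonincreasing. It holds on light calm intervals because $\Gamma<0$, and on heavy ones because $\Gamma(t)\le\Gamma(s)$. A heavy calm interval ends with $Z=0$ because $\Gamma(s)\ge0$. Since light intervals are not adjacent, the pieces join continuously.

For (a), put $Z=\varepsilon M$ on the added stretch. There $dZ\le\rho\,dP$ is equivalent to $\hat\rho\ge0$. For (b), the formula for a heavy calm interval ends at zero and respects the constant upper bound. ∎

### 5.2. Proof of Proposition 1

I construct a crash function, derive best responses to it, and check that they generate it. Write

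$$H=\eta-K,\quad x=e^{-K},\quad q=1-e^{-\eta},\quad \nu=\bar\beta/\gamma,\quad z=-\ln(1-\nu),\quad d=\ln(q+x).$$

By A1 and A2, $x<1/20$ and $x\le\nu<1-x$. Also $0<d<z$, since $1<q+x<1+\nu<e^z$. For $\delta\in[0,H]$,

$$p(K+\delta)-p(\eta+\delta)=1-e^{d-\delta}.$$

Let $p^*=p(K+d)=qe^{-d}$, and note that $p^*>1-x$.

***Step 1. Choose the constants.***

Fix $R\in[\ln(10/3),\min\{K,H\})$ and $A$ such that

$$d<A<\min\{z,R\},\qquad(\nu+x)e^{-A}<e^{-R}. \tag{3}$$

This is always possible with $R=\ln(10/3)$. If $z\ge R$, take $A$ near $R$. Otherwise take $A$ near $z$, and use $(\nu+x)(1-\nu)\le(1+x)^2/4<3/10$.

For $B\ge R$ near $R$ and $\delta\in[d,R)$, define

$$\bar m=p(K+\delta)-\mu[R,B],\qquad \bar w=p(\eta+\delta)-\mu[R,B],\qquad \bar n=qe^{-B},$$

$$D=\bar w-\mu[B,K+\delta],\qquad \Delta=(\bar m+\bar w)/D.$$

Note that $D>\bar w-\bar n$. Let $\bar y\in(0,R)$ solve $\Delta\,\mu[\bar y,R]=\mu[0,\bar y]$.

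**Claim 1.** *For every $B>R$ close enough to $R$, some $\delta=\delta_2\in(d,R)$ satisfies*

$$\bar w>\bar n,\qquad \Delta>\frac{\bar w+\bar n}{\bar w-\bar n},\qquad \bar y+\delta_2=\frac{R+B}{2}. \tag{4}$$

**Proof.** First let $B=R$. Put $v=e^{-R}\le3/10$, $E=e^\delta$, and $u=vE$. Then $\Delta=(E+q-x)/(q+x-u)$, and $\bar y+\delta-R$ has the sign of

$$\Phi=v(E-1)(E+q-x)-(1-u)(q+x-u).$$

This function is strictly increasing in $E\in[1,1/v]$. At $E=q+x$, its first product is below $0.03$ and its second exceeds $0.4$, so $\Phi<0$.

Now take $u=(1+v)/(3-v)$, which lies in $[1/3+4v/9,\,1/2)$. Since $1-x\le q\le1$,

$$v\Phi\ge(u^2-v^2)-v(1-u)^2-xv(1+u-2v)>\tfrac19-0.082-0.023>0.$$

Here the middle term is bounded using $1-u=2(1-v)/(3-v)$ and $v(1-v)^2\le4/27$.

Thus $\Phi$ changes sign at a root with $\delta>d$ and $u<(1+v)/(3-v)$. At this root, $\bar n/\bar w=u$ and $\Delta=(1-u)/(u-v)$. The second inequality in (4) reduces to $u(3-v)<1+v$, so it holds. The sign change and both strict inequalities persist for $B$ near $R$. ∎

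Fix such a $B<K$, close enough to $R$ that

$$(\nu+x)e^{-A}<e^{-B},\qquad p^*-\mu[R,B]>qe^{-R}. \tag{5}$$

The first inequality gives $p^*-\mu[A,B]>\nu$.

Prescribing the intensity of a front gives a differential equation for its position. The equations below are Lipschitz in the position, so their solutions depend continuously on the data.

Run a falling front with intensity $p^*-\mu[a,B]$ backwards from $a(\bar\tau)=A$, and let $t_1$ be the date at which it is at $R$. Run a rising front with intensity $p^*-\mu[R,b]$ backwards from $b(t_1)=B$, and let $t_0$ be the date at which it is at $R$. Both intensities exceed $\nu$, so both fronts sweep $\mu$-mass at a rate above one. Hence

$$\bar\tau-1<t_0<t_1<\bar\tau.$$

Fix $0<\Theta<\min\{K-B,\bar\tau-t_0\}$, and measure all dates, states, and types from $\Theta$. States now range over $[-\Theta,\infty)$. After rescaling, (2) applies with $\varepsilon=2ce^{-\gamma\Theta}$. Below, $\varepsilon\to0$ with all these constants fixed. "Of order one" means bounded away from zero.

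***Step 2. Construct the fronts.***

Throughout, $m_i=K+\delta_i$ and $w_i=\eta+\delta_i$.

*Phase 0.* The front $\varphi$ has intensity $\mu[\varphi,\varphi+K]$ and ends at $\varphi(t_0)=0$. Let $t_-$ be the date at which $\varphi=-\Theta$. Since $\varphi'\ge(1-x)/\nu>1$, we have $t_->\bar\tau-2>\eta+K$. All types who trade in phases 0–3 are therefore aware by $t_-$.

*Phase 1.* The front $b$ starts at $R$ with intensity $M_{m_1}=p(m_1)-\mu[R,b]$. By the intermediate value theorem, there is $\delta_1=d+O(\varepsilon)$ with

$$\int_{t_0}^{t_1}\rho_{w_1}\,dP=(1-e^{d-\delta_1})\big(P(t_1)-P(t_0)\big)=\varepsilon M_{w_1}(t_1). \tag{6}$$

Then $b(t_1)\to B$. Let $y_1$ be the position of $b$ when $P(t_1)-P(t)=\varepsilon$.

*Phase 2.* Split this phase at a date $t'$, and write

$$P(t')-P(t_1)=\varepsilon\Delta_a,\qquad P(t_2)-P(t')=\varepsilon\Delta_b.$$

Define

$$j=M_{w_2}(t_1)/\Delta_a,\qquad n=\eta+b(t'),\qquad w(t)=w_2-(b(t)-b(t'))^+.$$

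The front $\varphi$ restarts at $0$ with intensity $\mu[\varphi,R]$. The front $b$ continues with intensity $M_{w_2}-j$ before $t'$ and $M_{w(t)}$ afterwards. By direct substitution,

$$\rho_{m_2}=D-j\ \text{ before }t',\qquad \rho_{m_2}=D+p(w(t))-p(w_2)\ \text{ after }t'.$$

Choose the two lengths so that

$$\int_{t'}^{t_2}\rho_n\,dP=\varepsilon M_n(t_2), \tag{7}$$

$$\int_{t_1}^{t_2}\rho_{m_2}\,dP=\varepsilon M_{m_2}(t_2). \tag{8}$$

To see that this is possible, fix $\Delta_a$ near $\Delta-\bar n/(\bar w-\bar n)$. By (4), this number exceeds $\bar w/(\bar w-\bar n)$. After $t'$, we have $\rho_n\to\bar w-\bar n>0$ and $M_n\to\bar n$. So (7) determines $\Delta_b$ continuously in $\Delta_a$, with $\Delta_b\to\bar n/(\bar w-\bar n)$.

Divided by $\varepsilon$, the difference between the two sides of (8) converges locally uniformly to $D(\Delta_a+\Delta_b-\Delta)$. The intermediate value theorem gives a solution with $\Delta_a+\Delta_b\to\Delta$. With margins of order one,

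$$\Delta_a>1,\qquad 0<j<\bar w-\bar n<D. \tag{9}$$

In particular, $\rho_{m_2}$ is positive and nondecreasing in phase 2.

Put $\varphi_2=\varphi(t_2)=O(\varepsilon)$ and $B'=b(t_2)\to B$. Define $y_0$ and $\ell$ by

$$(\Delta_a+\Delta_b)\,\mu[y_0,R]=\mu[\varphi_2,y_0],\qquad \ell(t)=y_1-y_0-\delta_2+\varphi(t). \tag{10}$$

Then $y_0\to\bar y$, and $\ell(t)\to(B-R)/2$ by (4). Thus $\ell$ is increasing and $0<\ell<y_1-R$.

*Phase 3.* Let $t_3=\bar\tau+\varphi_2$. The front $a$ falls from $R$ with $\hat F=M_{m_3(t)}$. Given a constant $k=O(\varepsilon)$, let $\delta_3(t)$ solve

$$M_{m_3}-M_{w_3}=\max\{k,h\},\qquad h\equiv\hat F-F=\frac{\varepsilon M_{m_3}}{\beta(t-a)P+\varepsilon}.$$

The left side of the first equation is $1-e^{d-\delta_3}-\mu[0,\varphi_2]$. It does not depend on $t$, and its slope at $d$ is one. The right side has size and slope $O(\varepsilon)$. For fixed $\delta_3$, it is nonincreasing along the path of $a$, because $M$ falls while $t-a$ and $P$ rise.

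Hence there is a unique solution $\delta_3(t)=d+O(\varepsilon)$, and both $\delta_3(t)$ and $h(t)$ are nonincreasing. Moreover,

$$F=M_{w_3(t)}+(k-h)^+.$$

Choose $k$ so that

$$\int_{t_2}^{t_3}(k-h)^+\,dP=\varepsilon M_{w_3(t_3)}(t_3). \tag{11}$$

The left side vanishes at $k=0$ and exceeds the right side when $k$ is a large multiple of $\varepsilon$, so a solution exists. By the definition of $t_1$, we have $A'\equiv a(t_3)\to A$.

*Phase 4.* The remaining states crash exogenously. The front $\varphi=t-\bar\tau$ has intensity $\nu e^{-\varphi}$, except during a *pause* while it crosses $[A',B']$. Outside the pause,

$$M_{\varphi+K}-\nu e^{-\varphi}=(1-x-\nu)e^{-\varphi}-\mu[A',B']\,\mathbf 1\{\varphi<A'\}>0. \tag{12}$$

By (5), the margin is of order one before the pause.

No earlier phase conflicts with the exogenous deadline, since $t_0<\bar\tau-\Theta$, $t_2<\bar\tau$, and $t_3<\bar\tau+A'$.

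***Step 3. Derive the best responses.***

I classify each type's intervals and apply Lemma 1. When $I_y$ contains no moving front, $\hat\rho_y=\rho_y=-M_y$. A calm interval that begins with such a stretch is heavy if $P$ rises by at least $\varepsilon$ during the stretch.

*Case 1: $y\le B'$.* Since $y<K-\Theta$, a risky interval begins at $t_-$. For $y\le0$, it is the last interval. For $y>0$, its weight is of order one, so it is heavy.

For $y>\varphi_2$, the last risky interval begins when $a$ enters $I_y$, or at $t_3$ if it never does. Indeed, once $a\in I_y$, the value $\hat\rho_y=\mu[B',m_3]$ is of order one. In phase 4, $\rho_y\ge\nu e^{-\varphi}-\mu[\varphi,A']>0$ because $A'<z$. The intervals in between are as follows.

- Let $0<y<R$. Phase 1 is calm and heavy. Phase 2 is risky, with $\rho_y=\mu[y,R]$, and by (10) it is heavy exactly when $y\le y_0$. If $y>\varphi_2$, a calm interval without fronts follows. For $y\le y_0$, it is heavy because its length is of order one. For $y>y_0$, its weight is at least a constant times $R-y$, whereas phase 2 has weight $O(\varepsilon)(R-y)$. Amendment (b) applies.

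- Let $R\le y\le B'$. Net risk is positive until $b$ passes $y$. It is then $-M_y$ in phase 1 and zero in phase 2. If $y>y_1$, any resulting calm interval is light, and the type stays out. If $y\le y_1$, the calm interval is heavy and may be ended at any date in $[t_1,t_2]$. End it when $R+\ell(t)\ge y$ first holds, or at $t_2$ if it never does.

*Case 2: $B'<y<\eta+\varphi_2$.* In phase 0, $\rho_y$ has the sign of $\varphi+K-y$. In phase 1, $\rho_y=p(m_1)-p(y)$ has the sign of $m_1-y$. In phase 3, $\hat\rho_y$ has the sign of $m_3(t)-y$.

- Let $y\le m_2$. In phase 2, $\rho_y=\rho_{m_2}+\mu[y,m_2]>0$. Up to $t_2$ there is thus a single risky interval, and it is heavy by (8). If $y<K$, it continues through phase 3, where $\rho_y>0$. If $y\ge K$, use amendment (a) to prolong it until $m_3(t)\le y$ or $t=t_3$. The calm interval that follows is shown to be heavy below.

- Let $y>m_2$. In phase 2, $\rho_y$ is negative until $\varphi\in I_y$, and it equals $\rho_{m_2}-\mu[m_2,y]$ afterwards. So there is at most one risky interval before $t_3$, and it ends at $t_2$. It is light by (8). The next interval is heavy by (C1).

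*Case 3: $\eta+\varphi_2\le y\le\eta+R$.* On this range, $p$ is decreasing. Phase 0 is calm, and afterwards

$$\rho_y=\begin{cases}p(m_1)-p(y)&\text{in phase 1},\\ p(w_2)-p(y)-j&\text{on }[t_1,t'),\\ p(w(t))-p(y)&\text{on }[t',t_2),\\ p(w_3(t))-p(y)+(k-h)^+&\text{in phase 3, while }a\in I_y.\end{cases}$$

From $t_1$ onward, this expression is nondecreasing in $t$. By (6), phase 1 is a heavy risky interval exactly when $y\ge w_1$. Otherwise it is calm or light. The definition of $j$ gives

$$-\int_{t_1}^{t'}\rho_y\,dP-\varepsilon M_y(t_1)=\varepsilon(\Delta_a-1)\big(p(y)-p(w_2)\big). \tag{13}$$

- Let $y\le w_2$. On $[t_1,t')$ we have $\hat\rho_y\le-j+O(\varepsilon)<0$. The calm interval covering this stretch is heavy by (13) and (C1). At most one risky interval follows before $t_3$.

  If $y<w_3(t_3)$, that interval is light by (11). Otherwise, it starts when $w(t)$ or $w_3(t)$ is first at most $y$, and it is heavy. For $y\le\eta+A'$, this follows from (11). For larger $y$, its weight is of order one, because $d<A$ and $\delta_2<R$.

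- Let $y>w_2$. Net risk is positive from $t_0$ until $a$ leaves $I_y$ or phase 3 ends, except possibly on $[t_1,t')$. Suppose that this stretch is calm. If $\hat\rho_y\le0$ throughout it, it is light by (13) and (C2). Otherwise the constant $\rho_y$ is $O(\varepsilon)$, so the weight is $O(\varepsilon^2)$ and the stretch is again light.

  Calmness requires $p(y)\ge p(w_2)-j$. By (9), this exceeds $\bar n+\mu[R,B]\ge p(\eta+R)$ by a margin of order one. Hence $\eta+R-y$ is of order one. So is the weight of the next risky interval, which is therefore heavy.

In either subcase, if $a$ leaves $I_y$, no front is in $I_y$ for the rest of phase 3.

*Case 4: $y>\eta+R$.* Before $t_3$, only the front $b$ can enter $I_y$. By (5) and (9), its intensity exceeds $\mu[b,b+\eta]$. If it enters, a risky interval therefore runs from its entry to $t_2$. The weight of this interval decreases in $y$, while $M_y(t_2)$ increases. By (7), it is heavy exactly when $y\le n$.

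*Phase 4, for $y>B'$.* While a moving front lies in $I_y$, both $\rho_y$ and $\hat\rho_y$ increase at rate $(1-\nu-O(\varepsilon))e^{-\varphi}$. At other times they equal $-M_y$. After $t_3$ there are consequently at most four intervals: a calm one, a risky one that ends at the pause, a calm one that covers the pause, and the last one. A calm interval that starts with the pause is heavy.

If $y\ge K$, then (12) shows that $-\hat\rho_y/M_y$ is of order one for a period of order one after $t_3$. The calm interval covering $t_3$ has either been found heavy already, or has $\hat\rho_y\le0$ up to $t_3$. It is heavy by (C1).

If $y<K$, a calm interval may begin at $t_3$, after a heavy risky interval. If it reaches the pause, then $-\rho_y(t_3)$ is of order one, and (C1) makes it heavy. Otherwise (C2) makes it heavy or light. If it is light, its length is $O(\sqrt\varepsilon)$, so the next risky interval has weight of order one and is heavy.

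Thus no type has adjacent light intervals. Lemma 1 gives the plans in the table for phases 0–3. In phase 4, a type above $\varphi$ is out only if $\rho_y\ge0$ or $y<K$. By (12), such a type is below $\varphi+K$.

***Step 4. Verify the selling pressure.***

It remains to show that $S=K$ at each endogenous front and $S<K$ at the other surviving states. The finitely many states at phase boundaries do not affect payoffs.

*Phases 0 and 4.* For $\theta>\varphi$, we have $S\le(\varphi+K-\theta)^+<K$. In phase 0, $S(t,\varphi)=K$.

*Phase 1.* At the front, $S(t,b)=(m_1-b)+(b+\eta-w_1)=K$. Higher states lose sellers and gain none. For $\theta\in(0,R)$,

$$S\le K-R+\max\{\theta,\delta_1\}<K.$$

*Phase 2.* The definitions of $\ell$ and $w(t)$ give

$$S(t,\varphi)=(y_0-\varphi)+\ell+(m_2-y_1)=K,\qquad S(t,b)=(m_2-b)+(b-\delta_2)=K.$$

States above $b$ again have lower pressure. For $\theta\in(\varphi,R)$,

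$$S=K-(\min\{\theta,y_0\}-\varphi)+(\theta+\eta-w(t))^+.$$

If the last term vanishes, then $S<K$. Otherwise (4) gives

$$S\le K+R-\bar y-\delta_2+o(1)=K-\tfrac12(B-R)+o(1)<K.$$

*Phase 3.* The listed types have total length $K$ and lie in $[a,a+\eta]$, so $S(t,a)=K$. States above $B'$ miss the sellers in $[a,B']$. For $\theta\in(\varphi_2,a)$,

$$S=K-a+\max\{\theta,\delta_3\}<K.$$

Hence (1) reproduces the constructed crash function, and the profile is an equilibrium.

***Step 5. Conclude.***

Let $J$ be any compact interval in $(A,R)$ with nonempty interior. For small $\varepsilon$, its states crash in phase 3, in decreasing order and before their deadlines. Every front moves at positive speed, so $T$ has no mass points. Throughout phase 1, in any state $\theta\in J$, the types in $(m_1,w_1)$ are in and those in $[w_1,\theta+\eta]$ are out. This proves (i) and (ii).

The prior probability of $J$ can be made arbitrarily close to $e^{-\Theta}(e^{-A}-e^{-R})$, and $\Theta$ can be arbitrarily small. Take $\kappa=1/2$, $\nu=x$, $A\in(d,z)$, and $e^{-R}=3x$. These choices satisfy (3), and $e^{-A}-e^{-R}\to1$ as $K\to\infty$. ∎

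### 5.3. Proof of Proposition 2

Use the original time origin, and let $X(y)$ be type $y$'s sale date. It suffices to show that $X$ is nondecreasing.

***Step 1. Bound survival at the sale date.***

Let $X=\min\{X(y),y+\bar\tau\}$, which yields the same payoff as $X(y)$. Since $T(\theta)\ge\theta+K$, every crash destroys at least the fraction $\beta(K)>0$ of the price. Selling at $t\in[y,X]$ is no better than selling at $X$, so

$$\beta(K)P(t)\big(M_y(t)-M_y(X)\big)\le\int_t^X M_y\,dP.$$

Thus $M_y(t)\le M_y(X)+C\int_t^XM_y(s)\,ds$, where $C=\gamma e^{\gamma\bar\tau}/\beta(K)$. Grönwall's inequality gives

$$M_y(X)\ge e^{-C\bar\tau}M_y(y)\ge e^{-C\bar\tau}\mu[(y-K)^+,y]. \tag{14}$$

In particular, $X=X(y)$ for $y>0$.

***Step 2. Locate the states that crash out of turn.***

Let $L(a)=\operatorname{ess\,sup}_{\theta<a}T(\theta)$. Call $a>0$ *early* if $T(a)<L(a)$. An early state crashes endogenously, so $S(t,a)\ge K$ for all $t>T(a)$.

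Fix an early $a$ and $\delta\in(0,a)$. Since $T$ has no mass points, $M_y(t)\to0$ uniformly over $y\le a$ as $t\uparrow L(a)$. By (14), all types in $[\delta,a]$ have sold by some date $t_\delta\in(T(a),L(a))$. For $\theta\in[\delta,a]$,

$$S(t_\delta,\theta)-S(t_\delta,a)=\int_\theta^a\big(1-\sigma(t_\delta,y+\eta)\big)\,dy\ge0.$$

Hence $T\le t_\delta$ on $[\delta,a]$. It follows that $L(\delta)=L(a)$ and that $\delta$ is early.

The early states, if there are any, therefore form an interval with endpoints $0$ and $b$, on which $L$ equals a constant $t^*$. Since $T(\theta)\ge\theta$, the endpoint $b$ is finite. Above $b$, we have $T\ge L\ge t^*$.

***Step 3. Show that no state is early.***

Suppose that $b>0$. At each $t<t^*$, states arbitrarily near zero survive, so $S(t,0)\le K$. For early $a$, the inequality $S(t_\delta,a)\ge K\ge S(t_\delta,0)$ then yields

$$\int_\eta^{\eta+a}\sigma(t_\delta,y)\,dy\ge a-\delta.$$

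Let $\delta\downarrow0$ and $a\uparrow b$. Almost every type in $(\eta,\eta+b)$ sells before $t^*$.

If all types in $(0,\eta]$ had also sold by $t^*$, every state in $(b,b+\eta-K)$ would crash at $t^*$, which would be a mass point. So some $y\in(0,\eta]$ has $X(y)>t^*$. By (14), $y>b$ and $L(y)>X(y)$. All states above $y$ therefore survive $X(y)$.

Type $y$ weakly gains by waiting from $t^*$ to $X(y)$, and this gain comes from the states in $[b,y]$. Consider a type $y'=\eta+b-\delta$ who sells before $t^*$, and postpone her sale to $X(y)$. Her expected gain on $[b,y]$ is nonnegative. Her gain on $(y,y']$ is at least

$$\big(P(X(y))-P(t^*)\big)\,\mu[y,y'].$$

Her loss on $[b-\delta,b]$ is $O(\delta)$. For small $\delta$ the deviation is profitable, a contradiction.

***Step 4. Order the sales.***

With no early states, $T=L$ almost everywhere, so $T$ is nondecreasing outside a null set. Suppose that $y<y'$ and $X(y')<X(y)$. By (14), the states above $y$ survive $X(y)$.

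Let $t$ be the essential infimum of $T$ on $I_{y'}$, truncated to $[X(y'),X(y)]$. Between $X(y')$ and $t$, type $y'$ faces no crash. Between $t$ and $X(y)$, she faces the same crashes as type $y$ and has strictly more surviving mass. Type $y$ weakly prefers $X(y)$ to $t$. Hence $y'$ strictly prefers $X(y)$ to $X(y')$, a contradiction. ∎
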